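# A Short Proof of Saito's Bound for the Generating Level

Claude

*Autonomous unpublished manuscript*

Let $\mathcal M$ be a polarizable Hodge module [8] on a complex manifold $X$, with strict support an irreducible analytic subset $Z$ of dimension $m$. Write $(M,F)$ for the underlying filtered right $\mathcal D_X$-module, and $q$ for the least integer with $F_qM\ne0$. Following Saito [13], we call $(M,F)$ *$c$-generated* if $F_{c+i}M=F_cM\cdot F_i\mathcal D_X$ for all $i\ge0$. Its *generating level* is the least $l$ such that it is $(q+l)$-generated. We give a short proof of the main theorem of [13]:

**0.1. Theorem** (Saito). *Suppose that $m\ge1$ and that $\mathcal M$ is generically a variation of Hodge structure of level $r$. Then the generating level of $(M,F)$ is at most $r+m-1$. For $\mathcal M=\mathrm{IC}_Z\mathbb Q^H$ it is at most $m-1$.*

(The condition $m\ge 1$ is implicit in [13], where it is noted that the generating level is $r$ when $m=0$.)

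The proof in [13] passes to a resolution of singularities, using the extension theorem for variations of Hodge structure and the decomposition theorem. It then treats all direct images by induction, using a weight spectral sequence and the description of nearby cycles in the normal crossing case from [9].

None of these tools is needed. If $w$ is the weight of $\mathcal M$, Hodge symmetry gives $q+r+m=-w-q$. So (0.1) is a case of the following statement, which involves neither $r$ nor $m$.

**0.2. Theorem.** *Let $(M,F)$ underlie a polarizable Hodge module of weight $w$, and suppose that $F_{a-1}M=0$. Then $(M,F)$ is $(-w-a)$-generated. If no nonzero local section of $F_aM$ is supported at a point, then $(M,F)$ is $(-w-a-1)$-generated.*

The first assertion is known. It follows from duality [12, Lemma 2.5], and gives the weaker bound $r+m$ recorded in [13, Remark (ii) after (1.3)]; see also Schnell [14]. Mustață and Popa [7] refined this method to a criterion in terms of Ext sheaves, which they applied to nearby cycles; see also [2]. These arguments are the closest to ours. One could also extract (0.2) from the duality formula for the graded de Rham complex used there, but I have not found such a derivation of (0.1) in the literature.

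Our observation is that the second assertion comes from the Auslander–Buchsbaum formula. By self-duality, the generators of $\mathrm{Gr}^FM$ are dual to its last syzygies. None of these syzygies has degree $a$ if $F_aM$ has positive depth.

Self-duality is a basic property of polarizable Hodge modules, including those supported at a point, for which the bound $r+m-1$ fails. To show that it hides no part of the problem, we also prove (0.2) directly from the definition of Hodge modules.

The relative form of the theorem [13, (1.3)] becomes a corollary:

**0.3. Theorem** (Saito). *Let $\mathcal M$ be as in (0.1), now allowing $m=0$. Let $f:X\to Y$ be a proper, cohomologically Kähler morphism of complex manifolds. Put $\varepsilon=1$ if $\dim f(Z)>0$, and $\varepsilon=0$ otherwise. Then $H^jf_*(M,F)$ has generating level at most $r+m-|j|-\varepsilon$.*

For completeness we also reprove the result [13, (0.2)] showing that (0.1) is sharp, without the microlocal $V$-filtration or the Brieskorn module used there.

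**0.4. Theorem** (Saito). *Let $Z\subset\mathbb C^n$, $n\ge3$, be the cone over a smooth projective hypersurface of degree $d\ge2$. The generating level of $\mathrm{IC}_Z\mathbb Q^H$ is the largest integer less than $n-1-n/d$. For $d>n$ this is $m-1$.*

In §1 we give the whole proof of (0.1) and (0.2). The other sections are complements, independent of one another. In §2 we give the second proof of (0.2), in §3 we prove (0.3), and in §4 we prove (0.4). No result of [13] is used.

## 1. Generating Level

**1.1.** Let $n=\dim X$ and $x\in X$. Put

$$A=\mathcal O_{X,x},\qquad R=\mathrm{Gr}^F\mathcal D_{X,x}=A[\xi_1,\dots,\xi_n],\qquad G=\mathrm{Gr}^FM_x,$$

where $A$ has degree $0$ and each $\xi_i$ has degree $1$. Then $(M,F)$ is $c$-generated if and only if, for every $x$, the graded $R$-module $G$ is generated in degrees $\le c$.

We use two standard facts.

(a) If $\mathcal M$ has strict support of dimension $m$, then $M$ has no nonzero local section with support of dimension $<m$. Indeed, such a section would generate a $\mathcal D$-submodule with that support, which strict support excludes.

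(b) If $\mathcal M$ is polarizable of weight $w$, then $\mathrm{Gr}^FM$ is Cohen–Macaulay [8, 5.1.13], and a polarization identifies the dual of $\mathcal M$ with $\mathcal M(w)$ [8, 5.2]. On stalks this gives

$$\mathrm{Ext}^i_R(G,R)=0\quad(i\ne n),\qquad G_p\cong\mathrm{Ext}^n_R(G,R)_{p+w}.\tag{1.1.1}$$

The isomorphisms respect the action of $R$ up to the substitution $\xi\mapsto-\xi$. See also [14], where this is written out for left modules.

**1.2. Lemma.** *Let $G$ be a finitely generated graded $R$-module with $G_p=0$ for $p<a$ and $\mathrm{Ext}^i_R(G,R)=0$ for $i>n$. Then $\mathrm{Ext}^n_R(G,R)$ is generated in degrees $\le-a$. If the maximal ideal $\mathfrak m$ of $A$ annihilates no nonzero element of $G_a$, it is generated in degrees $\le-a-1$.*

*Proof.* Let $P_\bullet\to G$ be the minimal graded free resolution [1, §1.5]. It is finite since $R$ is regular, and its differentials have entries in $\mathfrak m+(\xi)$. If $P_l$ is its last nonzero term, then $\mathrm{Ext}^l_R(G,R)\ne0$ by Nakayama's lemma. Hence $l\le n$, and $\mathrm{Ext}^n_R(G,R)$ is a quotient of $\mathrm{Hom}_R(P_n,R)$. By minimality, every $P_i$ has its basis in degrees $\ge a$. This proves the first assertion.

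The degree $a$ part of $P_\bullet$ is therefore a free resolution of $G_a$ over $A$ whose differentials have entries in $\mathfrak m$. So it is the minimal one. Under the additional hypothesis, $G_a$ is zero or has depth $\ge1$. The Auslander–Buchsbaum formula $\operatorname{pd}G_a+\operatorname{depth}G_a=n$ [1, 1.3.3] then gives $(P_n)_a=0$. Thus $P_n$ has its basis in degrees $\ge a+1$, and the second assertion follows. ∎

**1.3. Proof of (0.2).** An element of $G_a=F_aM_x$ annihilated by $\mathfrak m$ is the germ of a section supported at $x$. So both assertions follow from (1.2) and (1.1.1). ∎

**1.4. Proof of (0.1).** Let $(\mathcal V,F)$ be the filtered bundle of the variation of Hodge structure, defined on a smooth Zariski-open subset $Z^\circ$ of $Z$. Its weight is $w-m$. Let $p_0$ and $p_1$ be the least and the greatest $p$ with $\mathrm{Gr}_F^p\mathcal V\ne0$. Then $p_1-p_0=r$, and $p_0+p_1=w-m$ by Hodge symmetry.

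Near $Z^\circ$, the module $(M,F)$ is the direct image under a closed embedding of $\omega_{Z^\circ}\otimes\mathcal V$, with $F_p=\omega_{Z^\circ}\otimes F^{-p-m}\mathcal V$. So its filtration begins there at $-p_1-m$. By (1.1)(a), no nonzero section of $M$ is supported in $Z\setminus Z^\circ$. Hence $q=-p_1-m$, and

$$-w-q=-p_0=q+r+m.\tag{1.4.1}$$

This also holds for $m=0$. If $m\ge1$, then (1.1)(a) shows that no nonzero section of $F_qM$ is supported at a point. By (0.2) with $a=q$, the module $(M,F)$ is $(q+r+m-1)$-generated. ∎

## 2. Proof from the Definition

**2.1.** We recall what we need from the inductive definition of Hodge modules [8, 5.1.6] and the strictness of their morphisms [8, 5.1.14]. Neither duality nor a polarization is used in this section.

A Hodge module of weight $w$ is locally a finite direct sum of Hodge modules with strict support. One supported at a point is the direct image of a Hodge structure of weight $w$.

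Suppose that $\mathcal M$ has strict support $Z$, and let $g$ be a holomorphic function not identically zero on $Z$. Let $(\widetilde M,F)$ be the direct image of $(M,F)$ under the graph embedding $X\to X\times\mathbb C$. Let $t$ be the coordinate on $\mathbb C$, let $V$ be the increasing Kashiwara–Malgrange filtration along $t=0$, and put $L=V_{<0}\widetilde M$. Then (see [8, 3.2.1–3.2.2])

$$F_p\widetilde M=\sum_{i\ge0}(F_{p-i}L)\,\partial_t^i,\qquad (F_pL)\,t=F_pV_{<-1}\widetilde M.\tag{2.1.1}$$

The nearby cycle module and its filtration are

$$\psi=\bigoplus_{-1\le\alpha<0}\mathrm{Gr}^V_\alpha\widetilde M,\qquad F_p\psi=\bigoplus_{-1\le\alpha<0}F_{p-1}\mathrm{Gr}^V_\alpha\widetilde M.\tag{2.1.2}$$

Let $W$ be the monodromy filtration of the nilpotent operator $N$ on $\psi$, centered at $w-1$, and put $\psi_k=\mathrm{Gr}^W_{w-1+k}\psi$. Then $(\psi_k,F)$ underlies a Hodge module of weight $w-1+k$ supported in $Z\cap g^{-1}(0)$, and

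$$N^k:F_p\psi_k\xrightarrow{\ \sim\ }F_{p+k}\psi_{-k}\qquad(k\ge0).\tag{2.1.3}$$

Finally, being $c$-generated is preserved by strict extensions, and is unaffected by direct image under a closed embedding. Both facts are clear on $\mathrm{Gr}^F$.

**2.2. Second proof of (0.2).** We use induction on the dimension of the support. The question is local at a point $x$, so we may assume that $\mathcal M$ has strict support $Z\ni x$.

If $Z$ is a point, then $\mathcal M$ comes from a Hodge structure $H$, and $\dim\mathrm{Gr}^F_pH=\dim\mathrm{Gr}^F_{-w-p}H$. This gives the first assertion. The additional hypothesis means that $F_aM=0$, so the second assertion follows on replacing $a$ by $a+1$.

If $\dim Z>0$, we show that $(M,F)$ is $c$-generated for $c=-w-a-1$. Choose $g$ as in (2.1) with $g(x)=0$. By (2.1.2) we have $F_a\psi=0$. For $k\ge0$, apply the inductive hypothesis to $\psi_k$, with $w-1+k$ and $a+1$ in place of $w$ and $a$. It shows that $\psi_k$ is $(-w-a-k)$-generated. By (2.1.3), $\psi_{-k}$ is then $(-w-a)$-generated. So $\psi$ is $(-w-a)$-generated.

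By (2.1.2), it follows that $L/V_{<-1}\widetilde M$ is $c$-generated over $\mathcal D_X$. For $p>c$, the second formula of (2.1.1) therefore gives, on stalks at $(x,0)$,

$$F_pL=F_{p-1}L\cdot F_1\mathcal D_X+(F_pL)\,t.$$

The stalk of $F_pL\subset F_p\widetilde M$ is finite over $\mathcal O_{X\times\mathbb C,(x,0)}$, so Nakayama's lemma removes the last term. The first formula of (2.1.1) now gives $F_p\widetilde M=F_{p-1}\widetilde M\cdot F_1\mathcal D_{X\times\mathbb C}$ for $p>c$. ∎

**Remark.** Induction through nearby cycles, with this use of Nakayama's lemma, is Saito's idea [13, (1.3), (1.4)]. The change here is the inductive hypothesis. The numbers $w$ and $a$ pass to nearby cycles by definition, whereas keeping track of generic levels leads to the normal crossing calculation in [13].

## 3. Relative Case

**3.1.** Let $f$ be as in (0.3). That $f$ is cohomologically Kähler means that some class in $H^2(X,\mathbb R)$ is represented by a Kähler form locally over $Y$. Put $(M^j,F)=H^jf_*(M,F)$.

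As in [13], we use the direct image theorem. It says that $f_*(M,F)$ is strict and that, locally on $Y$, each $(M^j,F)$ underlies a polarizable Hodge module of weight $w+j$, with Lefschetz isomorphisms $M^{-j}\cong M^j$ inducing

$$F_pM^{-j}\cong F_{p-j}M^j\qquad(j\ge0).\tag{3.1.1}$$

See [8, 5.3.1] for projective $f$, and [10] together with [5] for the Kähler case. The latter uses real coefficients, which makes no difference to (0.2).

**3.2. Proof of (0.3).** Let $\widetilde M$ be the direct image of $M$ under the graph embedding $X\to X\times Y$, and let $\mathrm{pr}$ be the projection to $Y$. By strictness and the definition of the direct image,

$$F_pM^j=R^j\mathrm{pr}_*K_p^\bullet,\qquad K_p^{-k}=F_{p-k}\widetilde M\otimes\textstyle\bigwedge^k\Theta_X .$$

Here $F_{q-1}\widetilde M=0$, and $F_q\widetilde M$ is $F_qM$ placed on the graph. So the complex $K_p^\bullet$ vanishes in degrees $<q-p$. For $j\ge0$, left exactness of $\mathrm{pr}_*$ gives

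$$F_{q+j-1}M^{-j}=0,\qquad F_{q+j}M^{-j}\subset f_*\bigl(F_qM\otimes\textstyle\bigwedge^j\Theta_X\bigr).\tag{3.2.1}$$

If $\dim f(Z)>0$, every fiber of $f|_Z$ has dimension $<m$, since $Z$ is irreducible. By (1.1)(a), the last sheaf in (3.2.1) then has no nonzero section supported at a point.

Apply (0.2) to $M^{-j}$, with weight $w-j$ and $a=q+j$. By (1.4.1), $M^{-j}$ is $(q+r+m-\varepsilon)$-generated. Since $F_{q+j-1}M^{-j}=0$, its generating level is at most $r+m-j-\varepsilon$. By (3.1.1), $M^j$ is $(q+r+m-j-\varepsilon)$-generated and $F_{q-1}M^j=0$. So the same bound holds for $M^j$. ∎

**Remark.** The absence of torsion used here is a form of Kollár's theorem [4], extended to Hodge modules in [11]. Obtaining it from a Lefschetz isomorphism and an inclusion like (3.2.1) follows an idea of Takegoshi [15].

## 4. Homogeneous Case

**4.1.** Let $X=\mathbb C^n$ and $Z=\{h=0\}$ be as in (0.4), and let $E\subset\mathbb P^{n-1}$ be the hypersurface defined by $h$. Let $(M,F)$ underlie $\mathrm{IC}_Z\mathbb Q^H$, so that $m=n-1$ and $q=-m$. Put

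$$Q_i=F_{q+i}M\big/\bigl(F_{q+i-1}M\cdot F_1\mathcal D_X\bigr)=\mathcal H^0\mathrm{Gr}^F_{q+i}\mathrm{DR}(M).$$

The generating level is the largest $i$ with $Q_i\ne0$. We express $Q_i$ by means of a resolution, as Mustață and Popa do for localizations [6, §17]. We then compute it in the manner of Griffiths [3], in terms of the Jacobian ring

$$J=\mathbb C[x_1,\dots,x_n]/(\partial_1h,\dots,\partial_nh).$$

The $\partial_ih$ form a regular sequence of degree $d-1$, so $J_e\ne0$ exactly for $0\le e\le n(d-2)$.

**4.2. Proof of (0.4).** We have $Q_0\ne0$, and $Q_i=0$ for $i\ge m$ by (0.1). Fix $1\le i<m$, and put $k=m-i$.

Let $Z'$ be the blow-up of $Z$ at $0$, with its map $\pi:Z'\to X$. It is the total space of a line bundle $\rho:Z'\to E$. By the decomposition theorem [8], [9], $\pi_*\mathbb Q^H_{Z'}[m]$ is the direct sum of $\mathrm{IC}_Z\mathbb Q^H$ and shifted Hodge structures supported at $0$. The one in degree $0$ is $H^m(E)$, by proper base change and the vanishing of $\mathcal H^0\mathrm{IC}_Z\mathbb Q$.

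The functor $\mathrm{Gr}^F_{-k}\mathrm{DR}$ commutes with proper direct images [8, 2.3.7], and sends $\mathbb Q^H_{Z'}[m]$ to $\Omega^k_{Z'}[i]$. Taking $\mathcal H^0$, we get

$$R^i\pi_*\Omega^k_{Z'}\cong Q_i\oplus H^i(E,\Omega^k_E).\tag{4.2.1}$$

These sheaves are supported at $0$. By GAGA we may compute the left side algebraically, as $H^i(E,\rho_*\Omega^k_{Z'})$.

Decompose $\rho_*\Omega^k_{Z'}=\bigoplus_{l\ge0}\mathcal E_l$ under the action of $\mathbb C^*$. Then $\mathcal E_0=\Omega_E^k$, so (4.2.1) gives

$$\dim Q_i=\sum_{l>0}\dim H^i(E,\mathcal E_l).\tag{4.2.2}$$

Let $l>0$, and let $t$ be a local fiber coordinate. The sheaf $\mathcal E_l$ consists of the forms $t^l\alpha+t^{l-1}dt\wedge\beta$, where $\alpha$ and $\beta$ are forms on $E$. So it is also the degree $l$ part of $\rho_*\Omega_U^k$, where $U=Z\setminus\{0\}$. Since $dh$ vanishes nowhere on $U$, exterior multiplication by $dh$ gives an exact sequence

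$$0\to\Omega^k_U\to\Omega_X^{k+1}|_U\to\cdots\to\Omega^n_X|_U\to0,$$

whose maps raise degrees by $d$. As $U\to E$ is affine, we obtain a resolution

$$0\to\mathcal E_l\to C^0\to\cdots\to C^i\to0,\qquad C^s=\textstyle\bigwedge^{k+1+s}\mathbb C^n\otimes\mathcal O_E\bigl(l+(s+1)d-(k+1+s)\bigr).$$

Every twist here exceeds $d-n$. For $e>d-n$, the sheaf $\mathcal O_E(e)$ has no higher cohomology, and its space of sections is $(\mathbb C[x]/(h))_e$. Since $h$ lies in the ideal of its partial derivatives, it follows that

$$H^i(E,\mathcal E_l)=\mathrm{Coker}\bigl(H^0(E,C^{i-1})\to H^0(E,C^i)\bigr)=J_{l+(i+1)d-n}.$$

By (4.2.2), $Q_i\ne0$ if and only if $(i+1)d-n<n(d-2)$, that is, $i<n-1-n/d$. Since $0<n-1-n/d<m$, this proves (0.4). ∎

**Remark.** Tensoring with a constant Hodge structure of level $r$ raises the generating level by exactly $r$. Applied to the cones with $d>n$, and to a smooth curve when $m=1$, this shows that (0.1) is sharp for all $r\ge0$ and $m\ge1$.

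## References

[1] Bruns, W. and Herzog, J., Cohen–Macaulay rings, Cambridge Univ. Press, 1993.

[2] Chen, Q., Dirks, B. and Mustață, M., The minimal exponent and $k$-rationality for local complete intersections, arXiv:2212.01898.

[3] Griffiths, P., On the periods of certain rational integrals I, II, Ann. of Math. 90 (1969), 460–541.

[4] Kollár, J., Higher direct images of dualizing sheaves I, Ann. of Math. 123 (1986), 11–42.

[5] Mochizuki, T., $L^2$-complexes and twistor complexes of tame harmonic bundles, arXiv:2204.10443.

[6] Mustață, M. and Popa, M., Hodge ideals, Mem. Amer. Math. Soc. 262 (2019), no. 1268.

[7] Mustață, M. and Popa, M., Hodge filtration, minimal exponent, and local vanishing, Invent. Math. 220 (2020), 453–478.

[8] Saito, M., Modules de Hodge polarisables, Publ. RIMS Kyoto Univ. 24 (1988), 849–995.

[9] Saito, M., Mixed Hodge modules, Publ. RIMS Kyoto Univ. 26 (1990), 221–333.

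[10] Saito, M., Decomposition theorem for proper Kähler morphisms, Tôhoku Math. J. 42 (1990), 127–148.

[11] Saito, M., On Kollár's conjecture, Proc. Sympos. Pure Math. 52, Part 2 (1991), 509–517.

[12] Saito, M., On microlocal $b$-function, Bull. Soc. Math. France 122 (1994), 163–184.

[13] Saito, M., On the Hodge filtration of Hodge modules, arXiv:math/0504177; Moscow Math. J. 9 (2009). Statement numbers refer to the arXiv version.

[14] Schnell, C., Local duality and mixed Hodge modules, arXiv:0904.3480.

[15] Takegoshi, K., Higher direct images of canonical sheaves tensorized with semi-positive vector bundles by proper Kähler morphisms, Math. Ann. 303 (1995), 389–416.
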